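# Frobenius and Cartier algebras beyond Stanley–Reisner rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Àlvarez Montaner, Boix and Zarzuela proved that the Frobenius algebra of a Stanley–Reisner ring is principally or infinitely generated, and that its Cartier algebra is gauge bounded. We prove gauge boundedness for every multigraded algebra with bounded Hilbert function. In the reduced case all $F$-jumping numbers are discrete and rational. For monomial algebras, the generators of the Frobenius algebra are counted by a computable rational function. For all normal toric rings, we characterize finite generation in large characteristic and compute the limit Frobenius complexity. Finally, we construct an $F$-pure normal ring whose $F$-jumping numbers accumulate.

## 1. Introduction

### Notation

Throughout, $k$ is a perfect field of characteristic $p$, $q=p^e$, and $R$ is a $k$-algebra with generators $x_1,\dots,x_m$. Let $\mathcal C_e$ be the set of additive maps $\varphi:R\to R$ with $\varphi(r^qs)=r\varphi(s)$. The *Cartier algebra* is $\mathcal C=\bigoplus\mathcal C_e$, under composition. Since $r\varphi=\varphi\, r^q$, generators of $\mathcal C_e$ as a left $R$-module also generate it on the right.

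At a maximal ideal $\mathfrak m$ with residue field $k$, put
$$c_e=\dim_k\ \mathcal C_e\Big/\Big(\mathcal C_e\mathfrak m+\sum_{0<j<e}\mathcal C_j\mathcal C_{e-j}\Big),\qquad \operatorname{cx}_F=\limsup_{e\to\infty}\frac{\log_pc_e}{e}.$$
The Frobenius algebra $\mathcal F$ of the injective hull of $k$ is opposite to the Cartier algebra of the completion [ABZ, §2.2]. So $c_e$ counts the new generators of $\mathcal F$ in degree $e$, and $\operatorname{cx}_F$ is the *Frobenius complexity* of [EY1]. The algebra $\mathcal F$ is finitely generated exactly when $\operatorname{cx}_F=-\infty$.

Let $R_{\le d}$ be the span of the $x^\alpha$ with all $\alpha_i\le d$. The algebra $\mathcal C$ is *gauge bounded* if, for some constant $D$, every $\mathcal C_e$ has right generators satisfying
$$\varphi(R_{\le d})\subseteq R_{\le d/q+D}\quad\text{for all }d.$$

For reduced $R$, the test ideals of an ideal $\mathfrak a$ are
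$$\tau(\mathfrak a^t)=\sum_{e\ge0}\mathcal C_e\big(\theta\,\mathfrak a^{\lceil tq\rceil}\big).\tag{1}$$
Here $\theta$ is a big test element, and the sum does not depend on its choice [HT, Lemma 2.1]. Every nonzerodivisor $g$ with $R_g$ regular has a power that is a big test element [HH]. A *jump* of a function of $t>0$ is a point where it is not locally constant. The jumps of (1) are the *$F$-jumping numbers*. They are discrete if $\mathcal C$ is gauge bounded [Bl, Cor. 4.19].

### Previously known results

*Stanley–Reisner rings.* The dichotomy and gauge boundedness are proved in [ABZ]. The dichotomy was made combinatorial in [AY, BZ], and Ilioaea [Il] showed that $c_e$ is constant for $e\ge2$.

*Generators.* For normal $\mathbb Q$-Gorenstein rings, $\mathcal F$ is finitely generated exactly when the index is prime to $p$ [KSSZ, EY1]. Enescu and Yao [EY2] computed $\lim_{p\to\infty}\operatorname{cx}_F$ for Segre products and asked when this limit exists. Page [Pa] bounded it by the anticanonical analytic spread minus one. Page and Miyazaki [Mi] proved equality for non-Gorenstein Hibi rings. The series $\sum c_ez^e$ was shown to be rational for particular families in [AM].

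*Jumping numbers.* Discreteness and rationality hold for normal rings with finitely generated anticanonical algebra [CEMS], extending [BMS, BSTZ]. Further discreteness results concern isolated non-$\mathbb Q$-Gorenstein points [GS] and graded rings of finite $F$-representation type [TT]. Ajit [Aj] showed that $F$-jumping numbers can be irrational. The preprint [W] concerns accumulating jumping numbers of multiplier ideals.

### New results

A *monomial algebra* is a finitely generated algebra with a basis $\{\chi^u\}_{u\in B}$, $B\subseteq\mathbb Z^n$, such that $\chi^0=1$, $\chi^u\chi^v\in\{\chi^{u+v},0\}$, and the $\chi^u$ with $u\neq0$ span an ideal $\mathfrak m$. Examples are Stanley–Reisner rings, embedded toric face rings, and quotients of arbitrary positive affine semigroup rings by arbitrary monomial ideals.

**Theorem A.** *Let $R$ be a finitely generated $\mathbb Z^n$-graded $k$-algebra with $\sup_u\dim_kR_u<\infty$.*

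1. *$\mathcal C$ is gauge bounded.*
2. *If $R$ is reduced, the $F$-jumping numbers of every ideal, homogeneous or not, are rational and have no accumulation point.*
3. *If $R$ is a monomial algebra, then $\sum_{e\geq1} c_ez^e$ is a rational function, computable from $p$ and a presentation of $R$. In particular, finite generation of $\mathcal F$ is decidable.*

For normal toric rings there is a geometric criterion. Let $M$ be a nonzero lattice and $\sigma\subset M_{\mathbb R}$ a pointed, full-dimensional rational cone with primitive inner facet normals $v_1,\dots,v_r$. Put $\ell_i=v_i+1$ and
$$P=\{x:\ell_i(x)\ge0\text{ for all }i\}.$$
Write $P^\circ$ for its interior and $N$ for the least common denominator of its vertices. For a nonempty face $F$, put
$$I_F=\{i:\ell_i|_F=0\},\quad L_F=\bigcap_{i\in I_F}\ker v_i,\quad M_F=M\cap L_F,\quad T_F=\{x:\ell_i(x)>0\text{ for }i\in I_F\}.$$
For bounded $F$, define
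$$H_F=T_F\setminus(P^\circ+M_F),\qquad Z_F=\operatorname{aff}F\cap\overline{H_F}.$$
Let $\delta=\max_F\dim Z_F$, where $\dim\emptyset=-\infty$. This invariant does not depend on $p$.

**Theorem B.** *Let $R=k[\sigma\cap M]$, with its monomial maximal ideal.*

1. *If $p\mid N$, then $\mathcal F$ is not finitely generated.*
2. *If $p\nmid N$, then $\operatorname{cx}_F\le\delta$.*
3. *If $\delta\ge0$, then $\operatorname{cx}_F\ge\delta-C/\log p$ for $p\ge p_0$, where $C$ and $p_0$ depend only on $\sigma$.*

*Hence $\lim_{p\to\infty}\operatorname{cx}_F=\delta$, an integer or $-\infty$. For large $p$, the algebra $\mathcal F$ is finitely generated if and only if every $Z_F$ is empty.*

This answers the question of Enescu and Yao for all normal toric rings. Example 5.3 shows that, in this class, both the dichotomy of [ABZ] and equality in Page's bound can fail.

Stanley–Reisner rings are $F$-pure. The last theorem shows that $F$-purity cannot replace the hypothesis of Theorem A.

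**Theorem C.** *For every $p$ there are a finitely generated, $F$-pure, normal $\mathbb F_p$-domain $R$ of dimension five and an element $f\in R$ whose $F$-jumping numbers accumulate at $1$. In particular, its Cartier algebra is not gauge bounded.*

The use of a multisection ring in Theorem C was suggested by [W], and cones over abelian varieties appear in [Aj]. I have seen only an excerpt of [W], so I claim no priority for accumulation as such. The point of Theorem C is that it occurs for test ideals in $F$-pure rings.

## 2. Gauge boundedness: Theorem A(1)

We use Hermann's theorem [Se]: the solution module of a homogeneous linear system over a polynomial ring is generated in degrees bounded in terms of the number of variables, the size of the system, and the degrees of its entries.

Write $R=S/(f_1,\dots,f_s)$ with $S=k[x_1,\dots,x_m]$ and all $x_i,f_j$ homogeneous. Let $D_0\ge1$ bound the exponents occurring in the $f_j$. For $b\in\mathbb Z^n$, put
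$$R(q,b)=\bigoplus_{w\in\mathbb Z^n}R_{qw-b},$$
with $r\in R$ acting as $r^q$. Then $F^e_*R$ is the direct sum of the $R(q,b)$ with $b\in[0,q)^n$. Below, "bounded" means independently of $q$ and of such $b$.

The module $R(q,b)$ is generated by the $x^\alpha$ with $\alpha\in[0,q)^m$ whose degree has the form $qw-b$. These $w$ lie in a fixed finite set. Since the Hilbert function is bounded, these generators span a $k$-space of bounded dimension. Choose a basis $g_1,\dots,g_l$ of this space.

The relations among the $x^\alpha$ are generated by the expansions of the $x^\beta f_j$, $\beta\in[0,q)^m$, in the monomial basis of $F^e_*S$. Their coefficients have exponents at most $D_0$. Substitute for each $x^\alpha$ its expression as a constant linear combination of the $g_i$. This gives a presentation of $R(q,b)$ on $g_1,\dots,g_l$ with entries in $R_{\le D_0}$. A bounded number of relations suffices, since they lie in a $k$-space of bounded dimension.

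So $\operatorname{Hom}_R(R(q,b),R)$ is the kernel of a matrix of bounded size and degree. Lift this system to $S$, adding unknowns for multiples of the $f_j$, and apply Hermann's theorem. We obtain a constant $D$ such that every $\mathcal C_e$ has left generators with
$$\varphi(x^\alpha)\in R_{\le D}\quad\text{for all }\alpha\in[0,q)^m.\tag{2}$$
Since $\varphi(x^{q\beta+\alpha})=x^\beta\varphi(x^\alpha)$, these satisfy $\varphi(R_{\le d})\subseteq R_{\le d/q+D}$. ∎

Say that $\varphi\in\mathcal C_e$ has *weight* $a\in\mathbb Z^n$ if $\varphi(R_u)\subseteq R_{(u+a)/q}$ for all $u$, where pieces of nonintegral degree are zero. Condition (2) passes to homogeneous components. Hence there is a computable integer $K$ such that, in the maximum norm,
$$\mathcal C_e\text{ is generated by maps of weights }|a|\le Kq.\tag{3}$$

## 3. Jumping numbers: Theorem A(2)

We reduce to polyhedral families, and then apply the scaling and Skoda argument of [BMS].

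**Normalization.** Let $\mathfrak p$ be a minimal prime; it is homogeneous. Inverting the nonzero homogeneous elements of $R/\mathfrak p$ gives a Laurent polynomial ring $k'[M]$, with $M\subseteq\mathbb Z^n$. Finitely many elements of $k'$ have a common homogeneous denominator, so $[k':k]\le\sup\dim R_u$. Thus $k'$ is perfect, and the normalization of $R/\mathfrak p$ is $T=k'[\sigma\cap M]$. Here $\sigma=\{v_i\ge0\}$ is a rational cone, possibly not pointed, with primitive facet normals $v_i$.

The normalization of $R$ is $\bar R=\prod T$. Its conductor is $\mathfrak c=\prod\mathfrak c_T$, where each $\mathfrak c_T$ is a nonzero monomial ideal. Choose $\theta\in\mathfrak c$ whose components are monomials with exponents in the interiors of the cones. Then $R_\theta$ is regular, so after taking a power $\theta$ is a big test element.

Put $\mathcal D_e=\operatorname{Hom}_{\bar R}(F^e_*\bar R,\mathfrak c)$. For $\varphi\in\mathcal C_e$, the map $y\mapsto\varphi(\theta y)$ sends $\bar R$ into $R$. It is $p^{-e}$-linear over $\bar R$, as one sees in the total ring of fractions. Its image is therefore an ideal of $\bar R$ contained in $R$, hence in $\mathfrak c$. So $\mathcal C_e\theta\subseteq\mathcal D_e\subseteq\mathcal C_e$. Applying (1) with $\theta$ and with $\theta^2$ gives
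$$\tau(\mathfrak a^t)=\sum_e\mathcal D_e\big(\theta\mathfrak a^{\lceil tq\rceil}\big).\tag{4}$$
We may now treat each factor $T$ separately, writing $\mathfrak a$ for $\mathfrak aT$.

**Polyhedra.** Define $\pi_e(\lambda\chi^u)=\lambda^{1/q}\chi^{u/q}$ for $u\in qM$, and $0$ otherwise. Put $\pi_{e,a}=\pi_e(\chi^a\,\cdot)$. These maps span the $p^{-e}$-linear maps of $k'[M]$. The image $\pi_{e,a}(T)$ is spanned by the $\chi^w$ with $w\in a/q+\sigma$. So the factor of $\mathcal D_e$ belonging to $T$ is spanned by the $\pi_{e,a}$ with $a/q$ in
$$\Omega=\{x:\chi^w\in\mathfrak c_T\text{ for all }w\in(x+\sigma)\cap M\}.$$
Membership in $\Omega$ depends only on the vector $(\lceil v_i(x)\rceil)_i$, and is preserved when this vector increases. On $\Omega$ the vector is nonnegative, because $v_i$ attains the value $\lceil v_i(x)\rceil$ on $(x+\sigma)\cap M$. By Dickson's lemma, $\Omega$ is a finite union of interiors of polyhedra $\Pi=\{v_i\ge b_i-1\}$ with $b_i\in\mathbb N$.

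Fix such a $\Pi$. Write $k'[X]$ for the span of the monomials with exponents in $X\cap M$. For integers $s\ge1$, define $T$-modules
$$\tau_s(t)=\sum_{e\ge0}\pi_e\big(k'[qs\Pi^\circ]\,\mathfrak a^{\lceil tq\rceil}\big).$$
The identity $\pi_e(\chi^ag)=\pi_{e+j}(\chi^{p^ja}g^{p^j})$ shows that the summands increase with $e$. It also shows that inserting a fixed monomial $\chi^u\in T$ does not change the sum, since $p^ja-u\in p^jqs\Pi^\circ$ for large $j$.

By (4), $\tau(\mathfrak a^t)$ is a finite sum of modules $\tau_1(t)$, one for each pair $(T,\Pi)$. It suffices to treat their jumps.

**Discreteness.** Write $\Pi^\circ=\operatorname{conv}(y_1,\dots,y_h)+\sigma^\circ$ with rational $y_i$. By subtracting elements of $q(\sigma\cap M)$ from exponents, we see that $\tau_s(t)$ is generated by elements $\pi_e(\chi^ag)$ with $|a|=O(q)$ and $g$ a product of $\lceil tq\rceil$ generators of $\mathfrak a$. For fixed $s$ and bounded $t$, these lie in one finite-dimensional space $V$. The decreasing family $\tau_s(t)\cap V$ then determines $\tau_s(t)$. So $\tau_s$ has finitely many jumps in each bounded interval.

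**Rationality.** Let $\mathfrak a$ have $\mu\ge1$ generators, and choose an integer $l\geq1$ with all $ly_i\in M$. Then
$$\tau_s(t)=\pi_1\big(\tau_{ps}(pt)\big),$$
$$\tau_s(t)=\mathfrak a\,\tau_s(t-1)\quad(t>\mu),$$
$$\tau_s(t)=\sum_i\chi^{ly_i}\tau_{s-l}(t)\quad(s>hl).$$
The first identity shifts $e$ by one. The second follows from $\mathfrak a^j=\mathfrak a^{[q]}\mathfrak a^{j-q}$ for $j\ge\mu q$. The third follows from $s\Pi^\circ=\bigcup_i\big(ly_i+(s-l)\Pi^\circ\big)$, which holds because some coefficient of a convex combination of the $y_i$ is at least $1/h$.

If $t$ is a jump of $\tau_1$, then $p^jt$ is a jump of $\tau_{p^j}$. So $p^jt$ is congruent modulo $\mathbb Z$ to a jump in $(0,\mu]$ of some $\tau_s$ with $s\le hl$. There are finitely many such jumps. Hence $(p^j-p^{j'})t\in\mathbb Z$ for some $j\ne j'$, and $t$ is rational. ∎

## 4. Counting generators: Theorem A(3)

The numbers $c_e$ are unchanged by extension of perfect fields, so take $k=\mathbb F_p$.

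Call a relation *definable* if it is first-order definable in $(\mathbb Z,+,<,1,V_p)$, where $V_p(z)$ is the largest power of $p$ dividing $z$ and $V_p(0)=0$. The Büchi–Bruyère theorem [BHMV] says that the base-$p$ expansions of a definable subset of $\mathbb N^s$ form a regular language. An automaton can be computed from a defining formula.

Being a power of $p$, and being divisible by a given power of $p$, are definable. We also need the following principle.

> **Scaling.** If $\Phi(z)$ is definable, then so is "$q\mid z$ and $\Phi(z/q)$", as a relation in $z$ and a variable power $q$ of $p$.

To see this, restrict all quantifiers to $q\mathbb Z$ and replace $1$ by $q$.

Take generators $x_i=\chi^{u_i}\in\mathfrak m$. Put $A\alpha=\sum\alpha_iu_i$, and set $\chi^u=0$ for $u\notin B$. The set $\{\alpha:x^\alpha=0\}$ is a finite union of translated orthants. So "$x^\alpha\chi^u\ne0$" is definable: it says that $x^{\alpha+\beta}\neq0$ for some $\beta$ with $A\beta=u$.

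Call a homogeneous element of $\mathcal C_e$ *small* if its weight $a$ satisfies $|a|\le Kq$, with $K$ as in (3). There is a fixed finite set $W\subset\mathbb Z^n$ such that, for all such $(q,a)$, the $\chi^{qw-a}$ with $w\in W$ generate $R(q,a)$. A small map $\varphi$ is therefore determined by $q$, $a$, and a vector $\gamma\in\mathbb F_p^W$ with $\varphi(\chi^{qw-a})=\gamma(w)\chi^w$.

Explicitly, $\varphi(\chi^u)=\lambda\chi^{(u+a)/q}\ne0$ holds if and only if there are $w\in W$ and $\alpha\in q\mathbb N^m$ with
$$\gamma(w)=\lambda\neq0,\qquad u=A\alpha+qw-a,\qquad x^\alpha\chi^{qw-a}\ne0,\qquad x^{\alpha/q}\chi^w\ne0.\tag{5}$$
For fixed $\gamma$ and $\lambda$, this is definable in $(q,a,u)$, by scaling and because $W$ is finite.

It is also definable in $(q,a)$ that (5) describes a well-defined linear map satisfying $\varphi(x_i^q\chi^u)=x_i\varphi(\chi^u)$ for all $i$ and $u$. Since there are finitely many $\gamma$, we can thus quantify over small maps and express their values on monomials.

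The values of $\varphi\,x^\alpha$ are then definable. So are those of a composite $\varphi\psi\in\mathcal C_e$ of small maps. Indeed, suppose $\psi\in\mathcal C_{e'}$ has weight $a'$, suppose $\varphi$ has weight $b$, and put $q'=p^{e'}$. We need (5) at $\big(q/q',\,b,\,(u+a')/q'\big)$. By scaling, this is definable in the variables $q'$, $q$, $b'=q'b$ and $u+a'$. The composite has weight $a'+b'$.

By (3), the quotient defining $c_e$ lives in weights $|a|\le Kq$. Its denominator is spanned by the $\varphi\,x^\alpha$ with $\varphi$ small and $\alpha\ne0$, together with composites of two small maps of positive degree. Each weight space with $|a|\le Kq$ has dimension at most $|W|$, so membership in this span can be expressed using at most $|W|$ summands. Consequently the sets
$$X_i=\{(q,a):|a|\le Kq,\text{ and the weight-}a\text{ part of the quotient has dimension }i\}$$
are definable for $1\le i\le|W|$.

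Add $Kq$ to each coordinate of $a$, and write $(q,a)$ with exactly $e+e_0$ digits, where $p^{e_0}>2K$. Each $X_i$ becomes a computable regular language, and $c_e$ is the sum over $i$ of $i$ times its number of words of length $e+e_0$. The length generating function of a regular language is rational and computable from an automaton. Finally, $\mathcal F$ is finitely generated exactly when $\sum c_ez^e$ is a polynomial. ∎

## 5. Normal toric rings: Theorem B

### 5.1. Splitting

The calculation of $\Omega$ in §3, with $\mathfrak c_T=T$, gives $\Omega=P^\circ$. So $\mathcal C_e$ has the basis $\pi_{e,a}$, where
$$a\in A_e:=M\cap qP^\circ=M\cap(q-1)P.$$
Composition is given by $\pi_{j,w}\pi_{e-j,a'}=\pi_{e,\,a'+p^{e-j}w}$.

Let $a\in A_e$ and $0<j<e$, and put $x=a/q$ and $Q=p^j$. Say that $a$ *splits at $j$* if $Qx-w\in P^\circ$ for some $w\in M\cap QP^\circ$. Call $a$ *minimal* if $a-u\notin A_e$ for every nonzero $u\in\sigma\cap M$. Then $c_e$ is the number of minimal elements of $A_e$ that split at no $j$. If $a$ splits, so does $a+u$ for $u\in\sigma\cap M$.

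The hyperplanes $v_i=s$, $s\in\mathbb Z$, divide $M_{\mathbb R}$ into bounded, relatively open *cells*, finitely many modulo $M$. Both $H_F$ and $Z_F$ are $M_F$-periodic unions of cells. We use three facts about a bounded face $F$.

**(a)** A subset of $P$ or of $\sigma$ on which the $v_i$, $i\in I_F$, are bounded is bounded. This holds because $\sigma\cap L_F=0$.

**(b)** If $z\in H_F$, $z'\in T_F$, and $\lceil v_i(z')\rceil\le\lceil v_i(z)\rceil$ for all $i$, then $z'\in H_F$. Indeed, for $w\in M$, the condition $z-w\in P^\circ$ means that $v_i(w)\le\lceil v_i(z)\rceil$ for all $i$.

**(c)** Call $F$ *thin* if $F+M_F\ne\operatorname{aff}F$. In that case $\dim Z_F=\dim F$. Indeed, by (a) the translates $P+w$, $w\in M_F$, form a locally finite family, so their union is closed. Hence the nonempty relatively open set $\operatorname{aff}F\setminus(F+M_F)$ lies in $Z_F$.

Call $Q=p^j$, $j\ge1$, *admissible* for $F$ if there is a point $w_0\in M\cap(Q-1)\operatorname{aff}F$. Such a point is unique modulo $M_F$.

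**Lemma 5.1.** *Let $F$ be a bounded face, and suppose $Q\ell_i(x)\le1$ for $i\in I_F$. If $a$ splits at $j$, then $Q$ is admissible and $Qx-w_0\notin H_F$. The converse holds if also $Q\ell_i(x)\ge K_1$ for $i\notin I_F$, where $K_1$ depends only on $\sigma$.*

*Proof.* If $w$ gives a splitting and $i\in I_F$, then
$$-Q<v_i(w)<Qv_i(x)+1\le2-Q.$$
So $v_i(w)=1-Q$, that is, $w\in(Q-1)\operatorname{aff}F$. This proves the first assertion.

Conversely, $\ell_i(Qx-w_0)=Q\ell_i(x)\in(0,1]$ for $i\in I_F$. So if $Qx-w_0\notin H_F$, there is $w\in w_0+M_F$ with $z=Qx-w\in P^\circ$. By (a), $z$ lies in a fixed bounded set. The number $v_i(w)+Q=Q\ell_i(x)-v_i(z)$ equals $1$ for $i\in I_F$, and is positive for the other $i$ if $K_1$ is large. Thus $w\in QP^\circ$. ∎

**Proof of B(1).** If $p\mid N$, some vertex $F$ has no admissible $Q$. Suppose $c_e=0$ for $e>e_0$. By induction, every $a\in A_e$ with $e>e_0$ splits at some $j\le e_0$. Choose $x=a/q\in P^\circ$, with $e>e_0$, so close to $F$ that $p^{e_0}\ell_i(x)\le1$ for $i\in I_F$. This contradicts Lemma 5.1. ∎

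### 5.2. The upper bound

**Proof of B(2).** Here constants may depend on $p$ and $\sigma$, but not on $e$. Let $\rho$ be the order of $p$ modulo $N$. When $j$ is a positive multiple of $\rho$, the power $p^j$ is admissible for every bounded face.

Let $a\in A_e$ be minimal and split nowhere, and put $x=a/q$. Write $a=(q-1)b+u$, with $b$ in a bounded face $G$ and $u\in\sigma$. Express $u$ as a nonnegative combination of lattice generators of $\sigma$. Minimality forces all coefficients to be less than $1$. Hence $|x-b|=O(1/q)$.

The sets $I_j=\{i:p^j\ell_i(x)\le1\}$ decrease with $j$, and contain $I_G$ for $j\le e-O(1)$. So, apart from its last $O(1)$ elements, $\{0,\dots,e\}$ is divided into at most $r+1$ intervals on which $I_j$ is a constant set $I\supseteq I_G$. Call such an interval $[j_0,j_1]$ *long* if its length exceeds a sufficiently large constant.

On a long interval,
$$0<\ell_i(x)\le p^{-j_1}\quad(i\in I),\qquad \ell_i(x)>p^{-j_0}\quad(i\notin I).$$
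The linear system $\ell_i=0$ $(i\in I)$ is consistent, since otherwise $\max_{i\in I}|\ell_i|$ would have a positive lower bound. It has a solution within $O(p^{-j_1})$ of $x$, and the other $\ell_i$ are positive there. So $I=I_F$ for a face $F\subseteq G$.

Choose a positive multiple $j=j_0+O(1)$ of $\rho$ with $j\ge j_0$ and $p^{j-j_0}\ge K_1$. By Lemma 5.1, the point $z=p^jx-w_0$ lies in $H_F$. Also $\sum_{i\in I}\ell_i(z)=O(p^{j-j_1})$.

Write $z$ as a convex combination of the vertices of the closure of its cell. These vertices have bounded denominators. So at each of them $\sum_{i\in I}\ell_i$ is either zero or at least a fixed positive number. The vertices outside $\operatorname{aff}F$ thus have total weight $O(p^{j-j_1})$, which is less than $1$. Hence
$$Z_F\ne\emptyset,\qquad\operatorname{dist}(p^jx,\,Z_F+w_0)=O(p^{j-j_1}).\tag{6}$$
If $\delta=-\infty$, there is no long interval. Then $e$ is bounded, and $\mathcal F$ is finitely generated.

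Suppose $\delta\ge0$. Fix the intervals and their faces; the number of choices is polynomial in $e$. Choose a basis of $M$ and count successively the possibilities for the coordinatewise integer parts $\lfloor p^jx\rfloor$.

There are $O(1)$ possibilities for $j=0$. A step from $j$ to $j+1$ multiplies their number by $O(1)$. On a long interval, (6) shows that, given $\lfloor p^jx\rfloor$, the point $p^{j_1}x$ is within $O(1)$ of the $p^{j_1-j}$-fold dilate of $O(1)$ cells of dimension at most $\delta$. So passing directly from $j$ to $j_1$ multiplies the number of possibilities by $O(p^{\delta(j_1-j)})$.

Only $O(1)$ single steps remain, and $\lfloor p^ex\rfloor=a$. Thus $c_e$ is at most $p^{\delta e}$ times a polynomial in $e$. ∎

### 5.3. The lower bound

The key point is that a cell of $Z_F$ of dimension $\delta$ spans an affine subspace that is fixed, modulo $M_F$, by every admissible dilation. This is why the limit does not depend on congruence conditions on $p$.

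**Lemma 5.2.** *Suppose $\dim Z_F=\delta\ge0$. Let $y$ lie in a $\delta$-dimensional cell of $Z_F$, with affine span $y+L$.*

1. *There are a ball $B$ about $y$ in $y+L$, a nonempty open cone $D$, and $\varepsilon_0>0$ such that $v_i>0$ on $D$ for $i\in I_F$, and $B+d\subseteq H_F$ for all $d\in D$ with $|d|<\varepsilon_0$.*
2. *For every admissible $Q$, we have $Qy-w_0\in y+L+M_F$.*

*Proof.* Put $J=\{i:v_i(y)\in\mathbb Z\}\supseteq I_F$, so that $L=\bigcap_{i\in J}\ker v_i$.

The point $y$ is in the closure of a cell of $H_F$. So there is $d_0$ with $y+\varepsilon d_0\in H_F$ for all small $\varepsilon>0$. By (b), we may subtract a small general element of $\sigma^\circ$ from $d_0$ and assume that all $v_i(d_0)\ne0$. Let $D$ consist of the vectors on which each $v_i$ has the same sign as on $d_0$. For a small ball $B$ and small $d\in D$, the set $B+d$ lies in the same cell as $y+\varepsilon d_0$. This proves (1).

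If $F$ is thin, then $L=L_F$ by (c), and (2) is clear. Assume that $F$ is not thin. No larger bounded face is thin either, by (c) and because $\delta\le\dim F$.

Put $\sigma_J=\{v_i\ge0\text{ for }i\in J\}$. We first claim that
$$\sigma_J\cap L_F=L.$$
Let $u\in\sigma_J\cap L_F$. By (b), $y-\eta u+\varepsilon d_0\in H_F$ for small $\eta,\varepsilon>0$. So $y-\eta u\in Z_F$. If $u\notin L$, the cell of this point would have dimension greater than $\delta$. This proves the claim.

Let $G\supseteq F$ be maximal among the faces with $\sigma_J\cap L_G=L$. Then $\sigma\cap L_G\subseteq\sigma\cap L=0$, so $G$ is bounded. It is not thin, so $G+M_G=\operatorname{aff}G$.

The cone $\Gamma=\{v_i\ge0\text{ for }i\in I_G\}$ contains $\sigma_J$. The extreme rays of the pointed cone $\Gamma/L_G$ correspond to the faces $G'$ that have $G$ as a facet. By maximality of $G$, each $\sigma_J\cap L_{G'}$ contains a vector outside $L$, and hence outside $L_G$. That vector spans the corresponding ray. Therefore $\Gamma=\sigma_J+L_G$, and
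$$\overline{T_G}=G+M_G+\sigma_J.\tag{7}$$

Now put $z=Qy-w_0-y$. Then $z\in L_F$, and $v_i(z)\in\mathbb Z$ for $i\in J$. For small $u\in\sigma^\circ$ we have $z-u\in T_G$, since $\ell_i(z)=1$ for $i\in I_G$. By (7), there is $w\in M_G$ with
$$v_i(z-w)\ge-1+v_i(u)>-1\qquad(i\in J).$$
The left sides are integers, so they are nonnegative. Thus $z-w\in\sigma_J\cap L_G=L$. It follows that $w\in M\cap L_F=M_F$, which proves (2). ∎

**Proof of B(3).** Now constants are independent of $p$, and $p$ is large. Use the data of Lemma 5.2. Call the $M_F$-translates of $B$ *discs*, and shrink $B$ so that they are disjoint.

The integers $t$ with $M\cap(ty+L_F)\ne\emptyset$ form a subgroup of $\mathbb Z$ containing $N$. So the admissible powers of $p$ are exactly the powers of the least one, say $Q=p^s$. Put $g(z)=Qz-w_0$. Then $g^j(z)=Q^jz-w_j$, with $w_j\in M\cap(Q^j-1)\operatorname{aff}F$.

By Lemma 5.2(2), $g$ maps each disc onto a ball of $Q$ times its radius in an $M_F$-translate of $y+L$. Since $M\cap L$ is a lattice in $L$, this ball contains at least $\nu=\lceil\kappa Q^\delta\rceil$ discs, for a constant $0<\kappa\le1$. Fix a closed ball $F_0$ of $\operatorname{aff}F$ inside the relative interior of $F$. For large $p$, the set $g(F_0)$ contains a disc.

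By induction on $h\ge1$, there are at least $\nu^{h-1}$ points $y'\in F_0$ such that $g^j(y')$ lies in a disc for $1\le j\le h$, and $g^h(y')$ is the centre of a disc.

Put $e=sh$, so $q=Q^h$. Since $D$ is an open cone, for each such $y'$ there is $a\in M$ with
$$d=a-qy'\in D,\qquad |d|=O(1).$$
For large $p$, the point $x=a/q=y'+d/q$ lies in $P^\circ$. Moreover,
$$p^j\ell_i(x)=p^{j-e}v_i(d)\le1\qquad(i\in I_F,\ 0<j<e),$$
$$g^j(x)=g^j(y')+Q^{j-h}d\in H_F\qquad(0<j<h).$$
By Lemma 5.1, $a$ splits nowhere.

Write $a=a_0+u$ with $a_0$ minimal and $u\in\sigma\cap M$. Then $a_0$ also splits nowhere. For $i\in I_F$ we have $v_i(u)<v_i(a)+q=v_i(d)$, so $|u|=O(1)$ by (a).

The points $qy'$ are distinct elements of $y+M$, and each is within $O(1)$ of its $a_0$. So $c_{sh}\ge\kappa'\nu^{h-1}$ for a constant $\kappa'>0$. Hence
$$\operatorname{cx}_F\ge\frac{\log_p\nu}{s}\ge\delta+\log_p\kappa.\qquad∎$$

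**Example 5.3.** For $d\ge1$, let $M=\mathbb Z^{d+2}$ and
$$\sigma=\Big\{(x,y,z_1,\dots,z_d):|y|\le x,\ z_i\ge0,\ \sum z_i\le x\Big\}.$$
Then $R$ is the homogeneous coordinate ring of $\mathbb P^1\times\mathbb P^d$ embedded by $\mathcal O(2,1)$. We have $P=F+\sigma$, where
$$F=\Big\{x=-1,\ y=0,\ z_i\ge-1,\ \sum z_i\le0\Big\}$$
is a lattice translate of $d$ times the standard $d$-simplex. So $N=1$.

The face $F$ contains a unit $d$-cube. Therefore $T_F=\operatorname{aff}F+\sigma^\circ\subseteq P^\circ+M_F$, and $H_F=\emptyset$. Each proper face $G$ of $F$ contains a fundamental cube for $M_G$ in its relative interior. Near that relative interior $T_G$ and $P^\circ$ agree, so $Z_G=\emptyset$.

Thus $\delta=-\infty$, and **$\mathcal F$ is finitely generated for every $p$**. On the other hand, the minimal generators of $\omega_R^{(-j)}$ are the $\binom{jd+d}{d}$ lattice points of $jF$. So $R$ is not $\mathbb Q$-Gorenstein, its anticanonical analytic spread is $d+1$, and $\mathcal F$ is not principally generated, since $c_1>1$.

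For comparison, the Segre embedding of $\mathbb P^d\times\mathbb P^{d'}$ with $d>d'\ge1$ gives $d-d'$ times the standard $d$-simplex. This face is thin, so $\delta=d$, in agreement with [EY2].

## 6. An $F$-pure ring with accumulating jumps: Theorem C

**The ring.** Let $E$ be an ordinary elliptic curve over $k=\mathbb F_p$, and put
$$A=\{(P_1,P_2,P_3)\in E^3:P_1+P_2+P_3=0\}\cong E\times E.$$
The curves $E_i=\{P_i=0\}$ are semiample and satisfy $E_i^2=0$. Any two meet transversally, and only at the origin $o$. Their sum is ample. For $u\in\mathbb Z^3$ put $L(u)=\sum u_iE_i$, and define
$$R=\bigoplus_{u\in\mathbb N^3}H^0(A,L(u))\,\chi^u\subset k(A)[\mathbb Z^3],\qquad f=\chi^{(1,0,0)}.$$

A multisection ring of semiample divisors is finitely generated, by Zariski's theorem [HK, Lemma 2.8]. The ring $R$ is normal, being the ring of regular functions on a vector bundle over $A$. Inverting $g=\chi^{(1,1,1)}$ gives $\mathcal O(U)[\mathbb Z^3]$, where $U=A\setminus\bigcup E_i$ is smooth and affine. So $\dim R=5$, and some power $\theta=g^s$ is a big test element.

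**Its Cartier algebra.** Trivializing $\omega_A$, the Frobenius trace gives a $p^{-e}$-linear map $\operatorname{Tr}^e$ of $k(A)$ that generates $\mathcal Hom(F^e_*\mathcal O_A,\mathcal O_A)$. At the generic point of each prime divisor, it maps $\mathcal O(G)$ onto $\mathcal O(\lceil G/q\rceil)$, for every divisor $G$.

Localizing at $g$ shows that the homogeneous elements of $\mathcal C_e$ have the form
$$\varphi_{a,h}(z\chi^u)=\operatorname{Tr}^e(hz)\,\chi^{(u+a)/q},\qquad a\in\mathbb Z^3,\ h\in\mathcal O(U).$$
Terms with nonintegral exponent are zero. We need two facts.

**(i)** *If $h\in H^0(A,L(a))$ and all $a_i>-q$, then $\varphi_{a,h}\in\mathcal C_e$.* Indeed, if $u\in\mathbb N^3$ and $w=(u+a)/q$ is integral, then $w\in\mathbb N^3$, and $\operatorname{Tr}^e$ maps $H^0(qL(w))$ into $H^0(L(w))$.

**(ii)** *If $0\neq\varphi_{a,h}\in\mathcal C_e$, then $L(a)$ is nef.* For $w=(j,j,j)$ with $j$ large, the sheaf
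$$F^e_*\mathcal O(L(qw-a))=F^e_*\mathcal O(-L(a))\otimes\mathcal O(L(w))$$
is globally generated. So $\operatorname{Tr}^e$ maps $h\,\mathcal O(L(qw-a))$ into $\mathcal O(L(w))$. The local description of the trace gives $L(a)+\operatorname{div}h\ge0$. Effective divisors on an abelian variety are nef.

Since $A$ is ordinary, $\varphi_{0,1}(1)=\operatorname{Tr}^e(1)$ is a nonzero constant. By (i), $R$ is $F$-pure.

**Claim 1.** *The degree $(0,1,n)$ part of $\tau(f^t)$ is zero if $t>n/(n+1)$.*

By (1), $\tau(f^t)$ is spanned by homogeneous elements $\varphi_{a,h}(g^sf^{\lceil tq\rceil})$. If such an element is nonzero and has degree $u$, then
$$q\big(L(u)-tE_1\big)=L(a)+s(E_1+E_2+E_3)+(\lceil tq\rceil-tq)E_1.$$
This divisor is nef by (ii). For $u=(0,1,n)$ we obtain
$$0\le(-tE_1+E_2+nE_3)^2=2\big(n-t(n+1)\big),$$
which proves the claim.

**Claim 2.** *For every $0<t<1$, the degree $(0,1,n)$ part of $\tau(f^t)$ is nonzero for large $n$.*

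Choose $q$ so large that $b=\lceil tq\rceil$ satisfies $b+2s<q$. Put
$$G=(q-s)E_2-(b+s)E_1.$$
Write $A\cong E_3\times E$, with projection $P_3$ to the second factor. Let $\xi$ be a local parameter at $0$ on that factor.

The divisor $G$ has positive degree on the fibres of $P_3$, so the direct image of $\mathcal O(G)$ commutes with base change. Also $G|_{E_3}=(q-b-2s)\,o$ is effective. Hence the constant function $1$ on $E_3$ lifts to a section $h_0$ of $\mathcal O(G)$ over the preimage of a neighbourhood of $0$.

In the local ring at the generic point of $E_3$ we have $h_0\equiv1\pmod\xi$. Therefore
$$\operatorname{Tr}^e(\xi^{q-1}h_0)\equiv\operatorname{Tr}^e(\xi^{q-1})=\operatorname{Tr}^e_{E_3}(1)\,\operatorname{Tr}^e_E(\xi^{q-1})\pmod\xi.$$
The right side is a unit, because $E_3\cong E$ is ordinary.

Multiply $\xi^{q-1}h_0$ by the $q$-th power of a suitable nonzero element of $\mathcal O(E\setminus0)$, to clear its poles along fibres other than $E_3$. We obtain $h\in H^0(A\setminus E_3,G)$ with $\operatorname{Tr}^e(h)\ne0$. For large $n$,
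$$h\in H^0(A,L(a)),\qquad a=(-b-s,\ q-s,\ qn-s).$$
By (i), $\varphi_{a,h}\in\mathcal C_e$. Thus
$$0\ne\operatorname{Tr}^e(h)\,\chi^{(0,1,n)}=\varphi_{a,h}(g^sf^b)\in\tau(f^t),$$
which proves the claim.

By the two claims, for each $0<t<1$ there is $t'\in(t,1)$ with $\tau(f^{t'})\ne\tau(f^t)$. So every interval $[t,1)$ contains an $F$-jumping number, and these numbers accumulate at $1$. By [Bl, Cor. 4.19], $\mathcal C$ is not gauge bounded. ∎
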